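# A short proof of the Markov cubature theorems for polynomial processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Filipović, Larsson and Pulido proved two main theorems on finite Markov chains that match the moments of a polynomial process: a characterization in continuous time and an existence theorem in discrete time. We give short proofs of both, starting from the definition of the extended generator. The discrete-time chain is written down explicitly. Its transition probabilities are $\mathbb E_{x_i}[\ell_j(X_t)]$, where the $\ell_j$ are interpolation polynomials shifted by constants. As a by-product, the rank hypothesis of the existence theorem can be dropped if one is free to choose the nodes.

## 1. The theorems

We use the setting of [FLP]. Let $E\subseteq\mathbb R^d$, and let $\mathrm{Pol}_k(E)$ be the space of restrictions to $E$ of polynomials of degree at most $k$. Let $X$ be a càdlàg $E$-valued Markov process with $X_0=x$ under $\mathbb P_x$. We assume that $X$ is a *polynomial process*. This means that there is a linear operator $\mathcal G$ on the polynomials on $E$, preserving $\mathrm{Pol}_k(E)$ for every $k\ge1$, such that
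$$p(X_t)-\int_0^t\mathcal Gp(X_s)\,ds$$
is a $\mathbb P_x$-local martingale for every polynomial $p$ and every $x\in E$.

Fix $n\ge1$ and a basis $h=(h_1,\dots,h_N)^\top$ of $\mathcal P=\mathrm{Pol}_n(E)$. We identify polynomials with their coordinate vectors, and write $G$ for the matrix of $\mathcal G$ on $\mathcal P$. For distinct *nodes* $x_1,\dots,x_M\in E$, let $H$ be the $M\times N$ matrix with $H_{ij}=h_j(x_i)$. Thus $H$ is the evaluation map
$$Hp=(p(x_1),\dots,p(x_M))^\top .$$

A time-homogeneous Markov process on the nodes, with transition matrices $Q(t)$, is an *$n$-Markov cubature rule on* $\mathbf T\subseteq[0,\infty)$, or simply a *rule*, if
$$\sum_jQ_{ij}(t)\,p(x_j)=\mathbb E_{x_i}[p(X_t)]\qquad\text{for all $i$ and all }p\in\mathcal P \tag{1}$$
whenever $t\in\mathbf T$.

The following are the two results that [FLP] calls its main results.

**Theorem A** ([FLP, Theorem 3.2]). *For given nodes, the following are equivalent.*

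- *(i) There is a rule on $[0,\infty)$.*
- *(ii) $HG=LH$ for a transition rate matrix $L$, that is, a matrix with nonnegative off-diagonal entries and zero row sums.*
- *(iii) $HG=LH$ for a matrix $L$ with nonnegative off-diagonal entries.*
- *(iv) For each $i$, the vector $\mathcal Gh(x_i)$ points into $\operatorname{conv}\{h(x_1),\dots,h(x_M)\}$ at $h(x_i)$. That is, $\mathcal Gh(x_i)=\sum_{j\ne i}L_{ij}\,(h(x_j)-h(x_i))$ for some $L_{ij}\ge0$.*

*Any $L$ as in (ii) is the rate matrix of a rule. If $M=N$ and $H$ is invertible, then $\mathcal P$ has a basis with $\tilde h_j(x_i)=\delta_{ij}$, and the conditions are also equivalent to*

- *(v) $\mathcal G\tilde h_j(x_i)\ge0$ for $i\ne j$.*

The second theorem uses two hypotheses, labelled as in [FLP].

**(H2)** Zero is an algebraically simple eigenvalue of $G$, and all other eigenvalues have negative real part.

Under (H2), the limit $\mu(p)=\lim_{t\to\infty}\mathbb E_x[p(X_t)]$ exists for $p\in\mathcal P$ and does not depend on $x$. We check this in §3.3.

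**(H3)** There are nodes $x_1,\dots,x_M$ and weights $w_j>0$ with $\mu(p)=\sum_jw_jp(x_j)$ for all $p\in\mathcal P$.

**Theorem B** ([FLP, Theorem 5.2]). *Assume (H2) and (H3), and that $\operatorname{rank}H=N$ for the nodes in (H3). Then for every sufficiently large $\Delta$ these nodes carry a rule on $\Delta\mathbb N=\{\Delta,2\Delta,\dots\}$.*

## 2. Previous proofs and what is new

The only earlier proofs of these theorems that I know are those in [FLP]. Both rest on the moment formula, Lemma 1 below, which is due to Cuchiero, Keller-Ressel and Teichmann [CKT, Theorems 2.7 and 2.10]; see also [FL, Theorem 2.5]. The proof in [CKT] combines a Gronwall bound, Doob's maximal inequality and the backward equation. The proof in [FLP] imports the Gronwall bound and computes a predictable quadratic variation.

**The main new step** is the construction for Theorem B. We add constants to interpolation polynomials so that their long-run means become the weights $w_j$. Their expectations are then the transition probabilities. Positivity follows from the definition of $\mu$. Moment matching, the row sums and the Chapman–Kolmogorov equation are all instances of one identity.

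The table compares the two proofs step by step.

| Step | In [FLP] | Here |
|---|---|---|
| Moment formula | Bound from [CKT], quadratic variation by stochastic integration by parts (Lemma B.1), true martingale property | The bound, proved in place, and one passage to the limit |
| Theorem A, necessity | Differentiates the semigroup of the chain, using its rate matrix | A difference quotient; no regularity of the chain is used |
| Existence of $\mu$ | Theorem A.1, Proposition A.2 and Corollary A.3, which also give converses | Only the easy implication, proved directly |
| One-step matrix | Existence by an open-mapping argument, then an eigenvector argument for the row sums (Lemma 5.3) | The formula $Q_{ij}(t)=\mathbb E_{x_i}[\ell_j(X_t)]$ |
| From $\Delta$ to $\Delta\mathbb N$ | The time-consistency argument of Theorem 2.7 and Remark 2.8 | The same formula is already a semigroup |

The construction also gives slightly more than Theorem B. All large step sizes are served by a single semigroup, which has $w$ as a stationary law. Section 4, which is not needed for Theorems A and B, replaces the rank hypothesis by a necessary and sufficient condition. It also shows that, under (H2), a discrete-time rule exists on some set of nodes exactly when (H3) holds.

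**What is not new.** The Gronwall bound, and the use of a higher moment to control lower ones, come from [CKT]. The matrix algebra in Theorem A was already short, and our implications (iv)⇒(iii)⇒(ii)⇒(i) are essentially those of [FLP]. For that theorem the saving lies in the first two rows of the table. The link between invariant polyhedral cones and relations such as $HG=LH$ is classical in positive systems theory [BF]. Obtaining weights by integrating interpolation polynomials is the classical idea of interpolatory quadrature.

Besides linear algebra, linear ODEs and the construction of finite Markov chains, Section 3 uses four textbook facts:

- optional stopping;
- Gronwall's inequality;
- on a finite measure space, an $L^2$-bounded sequence that converges almost everywhere converges in $L^1$;
- a finitely generated convex cone is closed.

## 3. Proofs

### 3.1 The moment formula

**Lemma 1.** *For $p\in\mathcal P$, $x\in E$ and $t\ge0$, the variable $p(X_t)$ is $\mathbb P_x$-integrable and*
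$$\mathbb E_x[p(X_t)]=(e^{tG}p)(x).$$

*Proof.* Put $V(y)=1+|y|^{2n}$. The polynomials $p^2$, $(\mathcal Gp)^2$ and $\mathcal GV$ have degree at most $2n$, so their absolute values are at most $CV$ on $E$ for some constant $C$.

Take stopping times $\tau_k\uparrow\infty$ that localize the local martingales of both $p$ and $V$. By also stopping when the continuous process $\int_0^tV(X_s)\,ds$ reaches $k$, we may assume $\int_0^{\tau_k}V(X_s)\,ds\le k$. Then for $f=p$ and for $f=V$,
$$\mathbb E_x[f(X_{t\wedge\tau_k})]=f(x)+\mathbb E_x\int_0^t1_{\{s<\tau_k\}}\,\mathcal Gf(X_s)\,ds. \tag{2}$$

Take $f=V$. The function $v_k(t)=\mathbb E_x[V(X_{t\wedge\tau_k})]$ is bounded by $V(x)+Ck$ and satisfies $v_k(t)\le V(x)+C\int_0^tv_k(s)\,ds$. By Gronwall's inequality, $v_k(t)\le V(x)e^{Ct}$ for all $k$.

Now take $f=p$. By this bound, the integrands on the two sides of (2) are bounded, uniformly in $k$, in $L^2(\Omega)$ and $L^2(\Omega\times[0,t])$ respectively. They converge almost everywhere as $k\to\infty$, hence in $L^1$. Therefore
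$$\mathbb E_x[p(X_t)]=p(x)+\int_0^t\mathbb E_x[\mathcal Gp(X_s)]\,ds.$$
So the linear functionals $m_t\colon p\mapsto\mathbb E_x[p(X_t)]$ on $\mathcal P$ solve $m_t=m_0+\int_0^tm_sG\,ds$. Hence $m_t=m_0e^{tG}$. ∎

Taking $p=1$ gives $\mathcal G1=0$. The lemma also shows that (1) can be written as
$$Q(t)H=He^{tG}. \tag{3}$$

### 3.2 Proof of Theorem A

(i)⇒(iv). By (1), for $t>0$,
$$\frac{\mathbb E_{x_i}[h(X_t)]-h(x_i)}{t}=\sum_{j\ne i}\frac{Q_{ij}(t)}{t}\,\bigl(h(x_j)-h(x_i)\bigr).$$
The right side lies in the convex cone generated by the vectors $h(x_j)-h(x_i)$, which is closed. By Lemma 1, the left side tends to $\mathcal Gh(x_i)$ as $t\downarrow0$.

(iv)⇒(iii). Put $L_{ii}=-\sum_{j\ne i}L_{ij}$. Then (iv) is the equation $HG=LH$, read row by row.

(iii)⇒(ii). Apply $LH=HG$ to the constant polynomial $1$. The left side gives the row sums of $L$, and the right side gives $0$.

(ii)⇒(i). From $LH=HG$ we get $L^kH=HG^k$ for all $k$, hence $e^{tL}H=He^{tG}$. This is (3) for the chain with rate matrix $L$.

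Finally, suppose $H$ is invertible. The columns $\tilde h_j$ of $H^{-1}$ form a basis with $\tilde h_j(x_i)=\delta_{ij}$. The only solution of $HG=LH$ is $L=HGH^{-1}$, whose entries are $\mathcal G\tilde h_j(x_i)$. So (v) is equivalent to (iii). ∎

### 3.3 Proof of Theorem B

We first check that $\mu$ is well defined. Write $p$ as a sum of complex generalized eigenvectors of $G$. By (H2) and $\mathcal G1=0$, the component for the eigenvalue $0$ is a constant. On each other component, $e^{tG}$ acts as $e^{zt}$ times a polynomial in $t$, with $\operatorname{Re}z<0$. So $e^{tG}p$ tends to a constant, which by Lemma 1 is $\mu(p)$. Clearly $\mu$ is linear and $\mu(1)=1$.

Since $\operatorname{rank}H=N$, the matrix $H$ has a left inverse. Its columns are polynomials $\lambda_1,\dots,\lambda_M\in\mathcal P$ with $p=\sum_jp(x_j)\lambda_j$ for all $p\in\mathcal P$. Define
$$\boxed{\ \ell_j=\lambda_j-\mu(\lambda_j)+w_j,\qquad Q_{ij}(t)=\mathbb E_{x_i}[\ell_j(X_t)].\ }$$

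As $t\to\infty$ we have $Q_{ij}(t)\to\mu(\ell_j)=w_j>0$. So there is $T>0$ such that all entries of $Q(t)$ are positive for $t\ge T$.

By (H3), the shift preserves the interpolation identity:
$$\sum_jp(x_j)\,\ell_j=p-\mu(p)+\sum_jw_jp(x_j)=p .$$
Evaluating at $X_t$ and taking $\mathbb E_{x_i}$ gives (1) for every $t\ge0$.

With $p=1$, equation (1) says that the rows of $Q(t)$ sum to one. With $p=e^{sG}\ell_k$ it says, by Lemma 1, that $Q(t)Q(s)=Q(t+s)$.

Hence for each $\Delta\ge T$ the matrix $Q(\Delta)$ is stochastic, and its powers $Q(\Delta)^l=Q(l\Delta)$ satisfy (1). The chain with one-step matrix $Q(\Delta)$ is the required rule. ∎

The law $w$ is stationary for this chain, because $\sum_iw_iQ_{ij}(t)=\mu(e^{tG}\ell_j)=\mu(\ell_j)=w_j$.

## 4. By-products

### 4.1 The shift is needed

After their Lemma 5.3, the authors of [FLP] suggest a practical search: increase $t$ until $He^{tG}H^+$ is nonnegative, where $H^+$ is the pseudo-inverse. This amounts to using the columns $\lambda_j$ of $H^+$ without the shift. It can fail for every $t$ under the hypotheses of Theorem B.

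Take $dX_t=-X_t\,dt+dW_t$ on $\mathbb R$, with $n=1$, nodes $(-1,3,7)$ and $w=\frac1{12}(10,1,1)$. For affine $p$ we have $\mathbb E_x[p(X_t)]=p(e^{-t}x)$ and $\mu(p)=p(0)$, so all the hypotheses hold. The columns of $H^+$ are
$$\lambda_1=\tfrac{17}{24}-\tfrac x8,\qquad\lambda_2=\tfrac13,\qquad\lambda_3=-\tfrac1{24}+\tfrac x8 .$$
The $(1,3)$ entry of $He^{tG}H^+$ is $\lambda_3(-e^{-t})$, which is negative for all $t$. The shifted polynomials are
$$\ell_1=\tfrac56-\tfrac x8,\qquad\ell_2=\tfrac1{12},\qquad\ell_3=\tfrac1{12}+\tfrac x8 .$$
The matrix $Q_{ij}(\Delta)=\ell_j(e^{-\Delta}x_i)$ defines a rule for every $\Delta\ge\log(3/2)$.

### 4.2 Removing the rank hypothesis

In matrix form, the same construction works more generally. The next proposition contains the variant of Theorem B in [FLP, Remark 5.4], where the limiting moments may depend on the starting point and $\ker H=0$.

**Proposition 2.** *Suppose that $He^{tG}\to WH$ as $t\to\infty$, for some $M\times M$ matrix $W$ with positive entries. Then the nodes carry a rule on $\Delta\mathbb N$ for all large $\Delta$ if and only if $G(\ker H)\subseteq\ker H$.*

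*Proof.* Suppose $\ker H$ is $G$-invariant. Choose a matrix $B$ with $HBH=H$. Then $I-BH$ maps into $\ker H$, so $He^{tG}BH=He^{tG}$. Therefore
$$Q(t)=W+(He^{tG}-WH)B$$
satisfies (3) and tends to $W$. Applying (3) to the polynomial $1$ shows that the rows of $Q(t)$ sum to one. So $Q(\Delta)$ is stochastic for large $\Delta$. Iterating (3) gives $Q(\Delta)^lH=He^{l\Delta G}$, so $Q(\Delta)$ defines a rule.

Conversely, suppose the rules exist, and let $Hp=0$. By (3), $He^{\Delta G}p=0$ for all large $\Delta$. By analyticity this holds for all real $\Delta$. Differentiating at $0$ gives $HGp=0$. ∎

For the last result we use the Richter–Tchakaloff theorem [BT, Corollary 2 and Remark 2]: the expectation of an integrable random vector in $\mathbb R^N$ is a convex combination of finitely many of its values.

**Corollary 3.** *Under (H2), the following are equivalent.*

- *(a) (H3) holds.*
- *(b) Some finite set of nodes carries a rule on $\Delta\mathbb N$ for all large $\Delta$.*
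- *(c) Some finite set of nodes carries a rule on $\Delta\mathbb N$ for some $\Delta>0$.*

*Proof.* (a)⇒(b). Call a finitely supported probability measure $\nu$ on $E$ *exact* if $\nu(q)=\mu(q)$ for all $q\in\mathcal P$. By (H3), exact measures exist. Choose one, $\nu=\sum_iw_i\delta_{x_i}$ with all $w_i>0$, for which $\dim\ker H$ is minimal.

Let $p\in\ker H$. Then $p$ vanishes on the support of every exact $\nu'$. Otherwise the exact measure $(\nu+\nu')/2$ would give a strictly smaller kernel.

Fix $t\ge0$. Applying the Richter–Tchakaloff theorem to $h(X_t)$ under $\mathbb P_{x_i}$ gives finitely supported probability measures $\nu_i$ on $E$ with $\nu_i(q)=(e^{tG}q)(x_i)$ for all $q\in\mathcal P$. The mixture $\sum_iw_i\nu_i$ is exact, because it assigns to $q$ the value $\mu(e^{tG}q)=\mu(q)$.

So $p$ vanishes on the support of each $\nu_i$, and $He^{tG}p=0$. Differentiating at $t=0$ gives $HGp=0$. Now apply Proposition 2 with $W_{ij}=w_j$.

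(b)⇒(c) is immediate.

(c)⇒(a). Let $w$ be a stationary law of the finite chain. By (3),
$$w^\top Hp=w^\top He^{l\Delta G}p\longrightarrow\mu(p)\qquad(l\to\infty).$$
Discarding the nodes of weight zero gives (H3). ∎

## References

[BF] L. Benvenuti and L. Farina, A tutorial on the positive realization problem, *IEEE Trans. Automat. Control* 49 (2004).

[BT] C. Bayer and J. Teichmann, The proof of Tchakaloff's theorem, *Proc. Amer. Math. Soc.* 134 (2006). arXiv:math/0502473.

[CKT] C. Cuchiero, M. Keller-Ressel and J. Teichmann, Polynomial processes and their applications to mathematical finance, *Finance Stoch.* 16 (2012). arXiv:0812.4740.

[FL] D. Filipović and M. Larsson, Polynomial jump-diffusion models, *Stochastic Systems* 10 (2020). arXiv:1711.08043.

[FLP] D. Filipović, M. Larsson and S. Pulido, Markov cubature rules for polynomial processes, *Stochastic Process. Appl.* 130 (2020). arXiv:1707.06849. Numbering follows the version of June 10, 2019.
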